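\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{obstruction}[theorem]{Obstruction}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}

\begin{document}

\title[Concordance order and checkerboard regions]{Concordance order and checkerboard regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Concordance, alternating knots, Donaldson's theorem.}
\begin{abstract}
We derive from Donaldson's theorem an inequality obstructing a knot of square-free determinant
from having finite order in the smooth concordance group. For an alternating knot it says that a
reduced alternating diagram must have as many white regions as black ones. As a consequence we get
a short proof, which can be checked by hand, that the fourteen knots shown by Jabuka and Naik to
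have concordance order at least 6 have infinite order.
\end{abstract}
\maketitle

\section{Introduction}

Let $\calc_1$ be the smooth concordance group of knots in $S^3$. A knot $K$ has {\sl finite order}
in $\calc_1$ if, for some $n\ge 1$, the connected sum $\#^nK$ is {\sl slice}, that is, bounds a
smooth properly embedded disk in $B^4$. The smallest such $n$ is the {\sl concordance order} of
$K$. We write $Y_K$ for the double cover of $S^3$ branched along $K$, and
$\det(K)=|H_1(Y_K;\zz)|$.

Jabuka and Naik \cite{JN} proved that each knot in the next theorem has concordance order at
least 6. The purpose of this note is to give a short proof of their result, in the following
stronger form.

\begin{theorem} \label{main}
Each of the 14 knots
$$
\begin{array}{c}
8_{13},\ 9_{14},\ 9_{19},\ 9_{33},\ 9_{44},\ 10_{13},\ 10_{26},\\
10_{28},\ 10_{34},\ 10_{58},\ 10_{60},\ 10_{102},\ 10_{119},\ 10_{135}
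\end{array}
$$
has infinite order in $\calc_1$. In particular, its concordance order is at least 6.
\end{theorem}

All fourteen knots have square-free determinant, and all but $9_{44}$ and $10_{135}$ are
alternating. The alternating ones are settled by a glance at their diagrams.

\begin{theorem} \label{regions}
Let $K$ be an alternating knot with square-free determinant. If $K$ has finite order in $\calc_1$,
then a checkerboard coloring of any reduced alternating diagram of $K$ has equally many white and
black regions. In particular, the diagram has an even number of crossings.
\end{theorem}

\begin{remark}
The hypothesis on the determinant cannot be dropped. The slice knot $6_1$ has determinant 9, and
its standard diagram has five regions of one color and three of the other.
\end{remark}

We recall what was known. Tamulis \cite{Ta} ruled out order 2 for these knots. Jabuka and Naik
ruled out order 4 by calculating the Heegaard Floer correction terms of $Y_K$ and running a
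computer search through subgroups of $H^2(Y_K;\zz)^4$. Grigsby, Ruberman and Strle \cite{GRS}
replaced the search by sums of correction terms over subgroups of prime order, and showed that the
seven 2-bridge knots in the list have infinite order. A.~Levine \cite{Le} calculated the same sums
for the other seven, with the same conclusion. By a different route, Lisca determined the order of
every 2-bridge knot \cite{Li2} and constrained the 3-braid knots of finite order \cite{Li3}, using
Donaldson's theorem and a detailed structural analysis of lattice embeddings. Thus the statement
of theorem \ref{main} is not new. The proof given here needs no correction terms, no computer and
no classification of embeddings. Its one deep ingredient is Donaldson's theorem, and the rest is a
single count.

Section \ref{definite} recalls how a knot of finite order gives rise to a lattice embedding.
Section \ref{obstrsection} carries out the count. Section \ref{forms} describes the intersection
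forms to which it is applied, and section \ref{applying} deduces both theorems.

The material of sections \ref{definite} and \ref{forms} is standard. The closest earlier work is
Lisca's: the embedding of section \ref{definite} is the one used in \cite{Li2,Li3}, and comparing
the squares of basis vectors with the number of vectors that meet each coordinate goes back to
\cite{Li1}. Generating a lattice by vectors that sum to zero is a classical device, familiar from
the graph lattices of \cite{Gr}. What we add is the observation that a square-free determinant
forces every coordinate to meet two different summands, and the inequality which results. We have
not found this inequality, or theorem \ref{regions}, in the literature.

\section{Definite 4-manifolds} \label{definite}

All 4-manifolds are smooth, compact, connected and oriented. The {\sl intersection lattice} of a
4-manifold $X$ is $H_2(X;\zz)/\mbox{Torsion}$ with its intersection pairing. We write $\zz^N$ for
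the lattice with an orthonormal basis $e_1,\dots,e_N$. We use two published results.

\begin{theorem}[Donaldson, {\cite[Theorem 1]{Do}}] \label{donaldson}
If the intersection lattice of a closed 4-manifold is positive definite of rank $N$, then it is
isometric to $\zz^N$.
\end{theorem}

\begin{theorem}[Casson--Gordon, {\cite[Lemma 2]{CG}}] \label{ball}
The double cover of $B^4$ branched along a slice disk is a rational homology ball.
\end{theorem}

Call a positive definite symmetric integer matrix $G$ a {\sl definite form for} $K$ if it is the
Gram matrix of a basis of the intersection lattice of a 4-manifold $X$ with
$\partial X=\pm Y_K$.

\begin{proposition} \label{embedding}
Let $G$ be a definite form for $K$ of size $r\times r$, and suppose that $\#^nK$ is slice. Then
$\zz^{nr}$ contains $n$ mutually orthogonal sublattices $\Lambda_1,\dots,\Lambda_n$, each having a
basis with Gram matrix $G$.
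\end{proposition}

\begin{proof}
By theorem \ref{ball}, $Y_{\#^nK}=\#^nY_K$ bounds a rational homology ball $W$. Glue $W$, suitably
oriented, to the boundary connected sum $X_n$ of $n$ copies of $X$, and call the resulting closed
4-manifold $Z$. The gluing is along a rational homology sphere, so by the Mayer--Vietoris sequence
$H_2(X_n;\qq)\rightarrow H_2(Z;\qq)$ is an isomorphism. It preserves intersection numbers. Hence
the intersection lattice of $Z$ is positive definite of rank $nr$ and contains that of $X_n$.
Theorem \ref{donaldson} identifies it with $\zz^{nr}$.
\end{proof}

\section{The finite order obstruction} \label{obstrsection}

For a symmetric $r\times r$ matrix $G=[g_{ij}]$ put
$$ s(G)=\sum_{i}g_{ii}+\sum_{i,j}g_{ij}. $$
If $G$ is the Gram matrix of $v_1,\dots,v_r$ and $v_0=-(v_1+\dots+v_r)$, then
\begin{equation} \label{squares}
s(G)=\sum_{i=0}^r v_i\cdot v_i .
\end{equation}
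We say that $G$ {\sl represents} 1 if $x^TGx=1$ for some $x\in\zz^r$.

\begin{obstruction} \label{obstruction}
Let $G$ be a definite form for $K$ of size $r\times r$. Suppose that $\det G$ is square-free and
that $G$ does not represent 1. If $K$ has finite order in $\calc_1$, then
$$ s(G)\ge 4r. $$
\end{obstruction}

\begin{proof}
Suppose that $\#^nK$ is slice and take $\Lambda_1,\dots,\Lambda_n\subset\zz^{nr}$ as in
proposition \ref{embedding}. Together they span $\qq^{nr}$. Let $v^k_1,\dots,v^k_r$ be a basis of
$\Lambda_k$ with Gram matrix $G$, and put $v^k_0=-(v^k_1+\dots+v^k_r)$. Fix one of the orthonormal
basis vectors $e$ of $\zz^{nr}$, and say that $e$ {\sl meets} $\Lambda_k$ if it is not orthogonal
to $\Lambda_k$.

We claim that $e$ meets at least two of the $\Lambda_k$. Otherwise $e$ lies in the rational span
of a single $\Lambda_k$. Then $\Lambda'=\Lambda_k+\zz e$ is an integral lattice containing
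$\Lambda_k$ with some finite index $m$, and
$$ \det G=m^2\det\Lambda'. $$
Since $\det G$ is square-free, $m=1$. So $e\in\Lambda_k$ and $G$ represents 1, a contradiction.

If $e$ meets $\Lambda_k$, then the integers $e\cdot v^k_0,\dots,e\cdot v^k_r$ are not all zero.
As their sum is zero, at least two of them are nonzero. Combined with the claim, this gives
$$ \sum_{k=1}^n\sum_{i=0}^r (e\cdot v^k_i)^2\ge 4. $$
Add these inequalities for $e=e_1,\dots,e_{nr}$. By \eqref{squares} the left-hand sides add up to
$\sum_{k,i}v^k_i\cdot v^k_i=n\,s(G)$. Therefore $n\,s(G)\ge 4nr$.
\end{proof}

\section{Calculating definite forms} \label{forms}

\subsection{Alternating knots} \label{alternating}

Let $D$ be a reduced alternating diagram of $K$ with $c$ crossings. Choose either of its two
checkerboard colorings and number the white regions $0,1,\dots,r$. The {\sl white graph} $\Gamma$
has these regions as its vertices and one edge for each crossing. It is connected, and because $D$
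is reduced it has no loops and no bridges. The {\sl Goeritz matrix} $G$ is the symmetric
$r\times r$ matrix defined by
\begin{equation} \label{goeritz}
x^TGx=\sum_{\text{edges } ij \text{ of } \Gamma}(x_i-x_j)^2,
\qquad x=(x_1,\dots,x_r),\quad x_0=0.
\end{equation}
It is positive definite and has determinant $\det(K)$. Gordon and Litherland
\cite[Theorems 1 and 3]{GL} showed that the double cover of $B^4$ branched along the pushed-in
black surface of $D$ has boundary $Y_K$ and intersection form $\pm G$. Reversing the orientation
if necessary, we see that $G$ is a definite form for $K$.

The trace of $G$ is the sum of the valences of the vertices $1,\dots,r$. The sum of all entries of
$G$ is the value of \eqref{goeritz} at $x=(1,\dots,1)$, which is the valence of the vertex $0$.
Hence
\begin{equation} \label{twoc}
s(G)=2c.
\end{equation}
Moreover, $G$ does not represent 1. Indeed, if $x\in\zz^r$ is nonzero, the function
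$i\mapsto x_i$ on the vertices of $\Gamma$ is not constant. Since $\Gamma$ is connected and has no
bridge, at least two edges leave the set of vertices where this function is largest. Each of them
contributes at least 1 to \eqref{goeritz}.

Table \ref{alttable} lists the twelve alternating knots of theorem \ref{main}. Their Conway
symbols, determinants and diagrams are those of the knot tables \cite{Co,Ro}. In the last column
$w$ and $b$ are the numbers of white and black regions, with white chosen to be the more frequent
color. Only $\det(K)$, $w$ and $b$ are used below. So that these can be checked without pictures,
we include the white graph of the diagram described by the symbol, up to flypes. It is written as
a list of walks: for instance, $021$ stands for the two edges $02$ and $21$. The graph has $w$
vertices, $w+b-2$ edges and $\det(K)$ spanning trees.

\begin{table}[ht]
\caption{} \label{alttable}
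\begin{tabular}{|c|c|l|c|c|} \hline
Knot $K$ & Conway symbol & White graph & $\det(K)$ & $(w,b)$ \\ \hline\hline
$8_{13}$   & $31112$          & 0123450, 02, 03         & 29  & $(6,4)$ \\ \hline
$9_{14}$   & $41112$          & 01234560, 02, 03        & 37  & $(7,4)$ \\ \hline
$9_{19}$   & $23112$          & 0123450, 01, 02, 05     & 41  & $(6,5)$ \\ \hline
$10_{13}$  & $4222$           & 01234560, 01, 03, 03    & 53  & $(7,5)$ \\ \hline
$10_{26}$  & $32113$          & 01234560, 03, 04, 04    & 61  & $(7,5)$ \\ \hline
$10_{28}$  & $31312$          & 012345670, 02, 05       & 53  & $(8,4)$ \\ \hline
$10_{34}$  & $2512$           & 012345670, 02, 07       & 37  & $(8,4)$ \\ \hline\hline
$10_{58}$  & $22,22,2$        & 021, 0341, 0561, 03, 05 & $5\cdot 13$ & $(7,5)$ \\ \hline
$10_{60}$  & $211,211,2$      & 021, 031, 051, 043, 065 & $5\cdot 17$ & $(7,5)$ \\ \hline\hline
$9_{33}$   & $.21.2$          & 01, 02, 03, 12, 142531  & 61  & $(6,5)$ \\ \hline
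$10_{102}$ & $3{:}2{:}20$     & 01, 02, 03, 13, 1452631 & 73  & $(7,5)$ \\ \hline
$10_{119}$ & $8^*2{:}.20$     & 051, 02, 03, 04, 126341 & 101 & $(7,5)$ \\ \hline
\end{tabular}
\end{table}

The first seven rows are the 2-bridge knots with fractions
$$ \tfrac{29}{18},\ \tfrac{37}{23},\ \tfrac{41}{16},\ \tfrac{53}{22},\ \tfrac{61}{44},\
\tfrac{53}{34},\ \tfrac{37}{24}, $$
and the valences of the vertices $1,\dots,r$ are the terms of the negative continued fraction. In
the next two rows the three rational tangles appear in parallel between the vertices 0 and 1. The
last three graphs come from the complete graph on four vertices and from the wheel with four
spokes, which are the graphs of Conway's polyhedra $6^*$ and $8^*$, by substituting the indicated
tangles for edges.

\subsection{The two non-alternating knots} \label{remaining}

The knots $9_{44}$ and $10_{135}$ have Conway symbols $22,21,2-$ and $221,21,2-$. Up to mirror
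image they are therefore the Montesinos knots
$$ K\left(\tfrac25,\tfrac23,-\tfrac12\right)\qquad\mbox{and}\qquad
K\left(\tfrac57,\tfrac23,-\tfrac12\right). $$
We recall the standard description of the double branched cover of a Montesinos knot
\cite{Mo,NR}. Write the tangle fractions as $n_i-q_i/p_i$ with $n_i\in\zz$ and $0<q_i<p_i$. Then
$\pm Y_K$ bounds the plumbing of disk bundles over spheres along a star-shaped tree. The central
vertex has weight $\sum n_i$, and the weights on the $i$-th leg, read outward, are the terms of the
negative continued fraction of $p_i/q_i$.

In our case
$$ \tfrac25=1-\tfrac35,\qquad \tfrac57=1-\tfrac27,\qquad \tfrac23=1-\tfrac13,\qquad
-\tfrac12=0-\tfrac12, $$
while $\frac53=2-\frac13$ and $\frac72=4-\frac12$. So the central weight is 2, the legs are $(2)$,
$(3)$ and $(p,q)$, and the intersection form is
$$
G=\left[\begin{array}{rrrrr}
2&-1&-1&-1&0\\
-1&2&0&0&0\\
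-1&0&3&0&0\\
-1&0&0&p&-1\\
0&0&0&-1&q
\end{array}\right],
\qquad
(p,q)=\left\{\begin{array}{ll}(2,3)&\mbox{for } 9_{44},\\ (4,2)&\mbox{for } 10_{135}.\end{array}\right.
$$
Lowering all diagonal entries to 2 gives the Cartan matrix $C$ of type $D_5$, which is even and
positive definite. Thus $x^TGx\ge x^TCx\ge 2$ for every nonzero $x\in\zz^5$. It follows that $G$
is a definite form for $K$ and does not represent 1. Finally,
\begin{equation} \label{values}
\det G=7(pq-1)-6q,\qquad s(G)=6+2(p+q).
\end{equation}

\section{Applying the inequality} \label{applying}

\begin{proof}[Proof of theorem \ref{regions}]
Let the diagram have $c$ crossings, $w$ white regions and $b$ black regions, so that $w+b=c+2$. By
section \ref{alternating}, obstruction \ref{obstruction} applies to its Goeritz matrix, and with
\eqref{twoc} it yields $2c\ge 4(w-1)$. Exchanging the colors yields $2c\ge 4(b-1)$. The sum of
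these two inequalities is the equality $4c=4(w+b-2)$, so both are equalities and $w=b=c/2+1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Every knot in table \ref{alttable} has square-free determinant and $w\ne b$, so it has infinite
order by theorem \ref{regions}. For $9_{44}$, formula \eqref{values} gives $\det G=17$ and
$s(G)=16$. For $10_{135}$ it gives $\det G=37$ and $s(G)=18$. In both cases $\det G$ is prime and
$s(G)<20=4r$, so the knot has infinite order by obstruction \ref{obstruction}.
\end{proof}

\begin{remark}
The constant 4 in obstruction \ref{obstruction} is sharp: the figure-eight knot has order 2, and
its Goeritz matrix has $r=2$ and $s(G)=8$. Theorem \ref{regions} also shows that every alternating
knot with odd crossing number and square-free determinant has infinite order. This covers
$9_{30}$, and 26 of the 30 alternating 11-crossing knots shown in \cite{Le} to have infinite order.
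\end{remark}

\end{document}
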